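\documentclass{JHEP3}

\title{The Largest Lepton Flavor Violation Signal $e^+e^-\to e^\mp\mu^\pm$ Allowed by Muon Data in the R-violating MSSM at a Linear Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The process $e^+e^-\to e^\mp\mu^\pm$ is usually considered unobservable off resonance because of the limit on $\mu\to3e$. We show that this conclusion fails for R-violating exchange of non-degenerate sneutrinos, and we derive the bound which replaces it. The bound holds for any flavor-diagonal spectrum with the exchanged sneutrinos above the collision energy, and is controlled by loop-induced $\mu$--$e$ conversion. For coupling products $|\lambda\lambda|/m_{\tilde\nu}^2\le0.05$~TeV$^{-2}$ and a lighter sneutrino of $1$--$2$~TeV, an explicit family of models obeys all present muon limits and reaches more than half of the bound. At $m_{\tilde\nu}=1.5$~TeV it gives $4.0\times10^{-3}$~fb at $\sqrt s=500$~GeV and $1.1$~fb at $1$~TeV. These values are about $600$ and $19000$ times the limits inferred from $\mu\to3e$, at the price of a per-mille cancellation. A second, more finely tuned point escapes even the planned muon experiments and gives $140$ events at a $1$~TeV collider. If non-resonant and instrumental backgrounds are negligible, an endpoint selection also raises the Born-level mass reach of the original $500$~GeV study from $1.1$ to $2.1$~TeV.}

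\begin{document}

\section{Introduction}

Neutrino oscillations show that the individual lepton numbers are not conserved. Yet neutrino masses alone induce unobservably small lepton flavor violation (LFV) among charged leptons, so any such signal would point beyond the Standard Model (SM). In the minimal supersymmetric standard model (MSSM) without R-parity, LFV occurs at tree level through the superpotential term \cite{Barbier}
\begin{equation}
\label{sup}
{\cal W}=\frac12\,\epsilon_{ab}\lambda_{ijk}\hat L_i^a\hat L_j^b\hat E_k,
\qquad \lambda_{ijk}=-\lambda_{jik}.
\end{equation}

Sun et al.\ \cite{Sun} proposed to look for the resulting sneutrino exchange in $e^+e^-\to e^\mp\mu^\pm$ at a linear collider (LC). For degenerate sneutrinos and couplings of $0.049$--$0.070$, they found an exclusion reach of $1.1$~TeV with $960$~fb$^{-1}$ at $500$~GeV. The same couplings, however, mediate $\mu\to3e$ \cite{CR,GLT}. At a mass of $1$~TeV their benchmark exceeds the SINDRUM limit \cite{SINDRUM} by four orders of magnitude.

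Later collider studies considered one mediator at a time and concluded that $\mu\to3e$ closes the $e\mu$ channel \cite{DMZ,LS}. Attention has therefore moved to final states with a $\tau$ \cite{MT,AM}. On the low-energy side, the one-loop amplitudes for $\mu\to e\gamma$ and $\mu$--$e$ conversion are known, including the logarithmic enhancement of the latter \cite{HMRS,GLT}. The limits on individual coupling products were recently updated in Ref.~\cite{Xiao}. It is also known that LFV operators of dimension eight can matter when those of dimension six are suppressed \cite{AD,HS}. We know of no determination of how large the $e\mu$ cross section can be when sneutrinos of different masses interfere.

In this paper we answer that question. The two sneutrino poles can cancel at zero momentum without cancelling at the collider energy. We show that the surviving amplitude is bounded by a logarithm of the mass ratio, which $\mu$--$e$ conversion measures. This gives the upper bound of Eqs.~(\ref{G0}) and (\ref{env}). We then construct models which nearly saturate it, and discuss how their signal can be selected. All new numbers are evaluations of the formulas below; no simulation is used.

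\section{The calculation of the signal and of its upper bound in R-violating MSSM}

The Yukawa interactions contained in Eq.~(\ref{sup}) are
\begin{equation}
{\cal L}=\lambda_{ijk}\left(\tilde\nu_i\,\bar l_kP_Ll_j+\tilde l_{Lj}\,\bar l_kP_L\nu_i
+\tilde l_{Rk}^*\,\bar\nu_i^cP_Ll_j\right)+{\rm h.c.}
\end{equation}
We take them to be the only source of LFV, so that the slepton mass matrices are flavor diagonal. Left--right mixing and the small splittings inside a doublet are neglected. The three doublet masses $m_1,m_2,m_3$ are independent. The couplings may be complex, and we require $\lambda_{231}\lambda_{232}=0$. This does not restrict the signal amplitude, in which $\lambda_{232}$ does not appear. Each observable is computed at its leading order.

Since $\lambda_{111}=0$, only $\tilde\nu_2$ and $\tilde\nu_3$ couple to an electron pair. With $c_j=\lambda_{1j1}\lambda_{1j2}^*$, their exchange is described by
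\begin{equation}
\label{F}
F_R(z)=\frac{c_2}{m_2^2-z}+\frac{c_3}{m_3^2-z},\qquad
F_L(z)=\frac{\lambda_{131}\lambda_{231}^*}{m_3^2-z},
\end{equation}
where the subscript is the chirality of the muon field. We write $m=\min(m_2,m_3)$ and assume that $m$ lies far enough above $\sqrt s$ for the widths to be negligible. The size of the couplings is specified by a number $a_0$ such that
\begin{equation}
\label{a0}
|c_j|/m_j^2\le a_0\qquad(j=2,3).
\end{equation}

For massless leptons, each diagram contributes to one helicity configuration, with modulus $|zF_{R,L}(z)|$ and $z=s,t$ or $u$. Annihilation needs equal beam helicities, while the crossed channels need opposite ones. The $R$ and $L$ terms differ in the muon helicity. Hence none of these terms interfere. Summing the two charge states as in Ref.~\cite{Sun}, and setting $\Phi=|F_R|^2+|F_L|^2$, we have for unpolarized beams
\begin{eqnarray}
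\frac{d\sigma_{e\mu}}{d\cos\theta}&=&\frac{2s^2\Phi(s)+t^2\Phi(t)+u^2\Phi(u)}{128\pi s},\nonumber\\
\label{sig}
\sigma_{e\mu}&=&\frac1{32\pi}\left[s\,\Phi(s)+\frac1{s^2}\int_0^sdy\,y^2\,\Phi(-y)\right].
\end{eqnarray}
For the couplings of Ref.~\cite{Sun}, $m_2=m_3=1$~TeV and $\sqrt s=500$~GeV, this reproduces their value of $0.113$~fb.

We turn to the muon observables. The decay $\mu\to3e$ measures $T=F_R(0)$ and $T_L=F_L(0)$ \cite{GLT}:
\begin{equation}
\label{3e}
{\rm Br}(\mu\to3e)=\frac{|T|^2+|T_L|^2}{32G_F^2}.
\end{equation}
The other two processes depend on the monopole and dipole form factors $A_1$ and $A_2$ of the $\mu e\gamma$ vertex \cite{GLT,KKO}:
\begin{equation}
{\rm Br}(\mu\to e\gamma)=\frac{48\pi^3\alpha}{G_F^2}|A_2|^2,\qquad
{\rm CR}=\frac{4e^4m_\mu^5V_N^2}{\Gamma_{\rm capt}}\,|A_1-\kappa A_2|^2 .
\end{equation}
Here $V_N$ and $D_N$ are the proton and dipole overlap integrals, $\kappa=D_N/(8eV_N)$, and $A_1$ is taken at $q^2=-m_\mu^2$. We keep the form factors for a right-handed outgoing electron. Those of the other chirality add incoherently and can only tighten the limits.

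Consider a slepton doublet of mass $\tilde m$ and a lepton doublet $f$, joined with coupling product $c$. The sneutrino and charged-slepton loops are given by Eqs.~(4.2) and (4.3) of Ref.~\cite{GLT}, and by parity they are the same for either external chirality. Their sum is
\begin{equation}
\label{A12}
A_2=-\frac{c}{192\pi^2\tilde m^2},\qquad
A_1=\frac{c}{48\pi^2\tilde m^2}\left[\ln\frac{\tilde m^2}{\mu_f^2}-\frac76\right],
\end{equation}
where the $q^2$ dependence is that of the vacuum polarization,
\begin{equation}
\label{muf}
\ln\mu_f^2=6\int_0^1dx\,x(1-x)\ln\left[m_f^2-x(1-x)q^2\right].
\end{equation}
Each $c_j$ occurs in two such pairings: slepton $j$ with the electron doublet, and slepton $1$ with lepton doublet $j$. Define $L_f(\tilde m)=\ln(\tilde m^2/\mu_f^2)-7/6+\kappa/4$. The totals are then $A_2=-D/(192\pi^2)$ and $A_1-\kappa A_2=C/(48\pi^2)$, with
\begin{eqnarray}
D&=&\frac{c_2}{m_2^2}+\frac{c_3}{m_3^2}+\frac{c_2+c_3}{m_1^2},\nonumber\\
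\label{DC}
C&=&\frac{c_2L_e(m_2)}{m_2^2}+\frac{c_3L_e(m_3)}{m_3^2}
+\frac{c_2L_\mu(m_1)+c_3L_\tau(m_1)}{m_1^2}.
\end{eqnarray}

For gold, $V_N=0.0866$, $D_N=0.166$ and $\Gamma_{\rm capt}=13.07\times10^6$~s$^{-1}$ \cite{Xiao}. From now on masses are in TeV, and $T$, $D$, $C$ and $a_0$ are in TeV$^{-2}$. One finds
\begin{eqnarray}
(L_e,L_\mu,L_\tau)&=&(19.01,\ 17.16,\ 11.70)+\ln\tilde m^2,\qquad
\Delta\equiv L_\mu-L_\tau=5.46,\nonumber\\
{\rm Br}(\mu\to e\gamma)&=&2.22\times10^{-8}\,|D|^2,\qquad
{\rm CR(Au)}=1.72\times10^{-9}\,|C|^2 .
\end{eqnarray}
The 90\% CL limits are ${\rm Br}(\mu\to3e)<1.0\times10^{-12}$ \cite{SINDRUM}, ${\rm Br}(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG} and ${\rm CR(Au)}<7\times10^{-13}$ \cite{SINDRUM2}. They become
\begin{eqnarray}
&&\sqrt{|T|^2+|T_L|^2}\le T_0=6.6\times10^{-5},\nonumber\\
\label{lim}
&&|D|\le D_0=2.6\times10^{-3},\qquad |C|\le C_0=2.02\times10^{-2}.
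\end{eqnarray}

We now derive what these limits imply for Eq.~(\ref{sig}). Let $l$ and $h$ label the lighter and the heavier of $\tilde\nu_2,\tilde\nu_3$, and put
\begin{equation}
r=e^\ell=\frac{m_h^2}{m^2}\ge1,\qquad w=\frac{m^2}{m_1^2},\qquad
a=\frac{c_h}{m_h^2},\qquad G=|a|\,\ell .
\end{equation}
Then $c_l=m^2(T-a)$ and $c_h=m^2ra$. With $L_2\equiv L_\mu(m_1)$ and $L_3\equiv L_\tau(m_1)$, Eqs.~(\ref{F}) and (\ref{DC}) read
\begin{eqnarray}
\label{Fa}
F_R(z)&=&\frac{T\,m^2}{m^2-z}-a\,z\left[\frac1{m^2-z}-\frac1{rm^2-z}\right],\\
\label{Da}
D&=&(1+w)\,T+w\,(r-1)\,a,\\
\label{Ca}
C&=&\left[L_e(m)+wL_l\right]T+\left[\ell+w\,(rL_h-L_l)\right]a .
\end{eqnarray}
The second term of Eq.~(\ref{Fa}) is absent for degenerate sneutrinos, and tree-level $\mu\to3e$ does not constrain it. For small $w$, Eq.~(\ref{Da}) shows that a cancellation in $\mu\to3e$ also cancels $\mu\to e\gamma$. The conversion amplitude, however, retains the term $a\ell$.

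The first step is to bound $G$ for every $m_1$. Define
\begin{equation}
D_1=D_0+2T_0,\qquad C_1=C_0+T_0\left[L_e(m)+L_\mu(m)\right].
\end{equation}
The function $L_\mu(\tilde m)/\tilde m^2$ decreases, so $wL_l\le L_\mu(m)$ for $w\le1$. Eqs.~(\ref{Da}) and (\ref{Ca}) therefore give
\begin{equation}
\label{two}
w\,(r-1)\,|a|\le D_1,\qquad
|a|\,\left|\ell+w\,(rL_h-L_l)\right|\le C_1\qquad(w\le1).
\end{equation}
There are three cases, in which we use $\ell\le r-1$.
\begin{enumerate}
\item If $w>1$, Eq.~(\ref{Da}) gives $G\le(r-1)|a|\le[D_0+(1+w)T_0]/w\le D_1$.

\item If $w\le1$ and $rL_h\ge L_l$, the second inequality of Eq.~(\ref{two}) gives $G\le C_1$.

\item If $w\le1$ and $rL_h<L_l$, the heavier state must be $\tilde\nu_3$. Then $r<L_\mu(m_1)/L_\tau(m_1)\le L_\mu(m)/L_\tau(m)$, so that $G\le a_0\ln[L_\mu(m)/L_\tau(m)]$. In addition $L_l-rL_h\le\Delta$, so Eq.~(\ref{two}) gives $G\le C_1+\Delta w|a|$. Multiplying by $G$ and using $wG\le D_1$, we obtain $G^2\le C_1G+\Delta a_0D_1$.
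\end{enumerate}
Altogether $G\le G_0$, where
\begin{equation}
\label{G0}
G_0=\max\left\{D_1,\ C_1,\ \min\left[a_0\ln\frac{L_\mu(m)}{L_\tau(m)},\
\frac{C_1}2+\sqrt{\frac{C_1^2}4+\Delta a_0D_1}\,\right]\right\}.
\end{equation}

The second step is to bound the collider amplitude in terms of $G$. For $a\ne0$, the modulus of the second term of Eq.~(\ref{Fa}) is
\begin{equation}
|a|\int_0^\ell du\,k(u)=\int_0^Gdv\,k\!\left(\frac v{|a|}\right),\qquad
k(u)=\frac{|z|\,m^2e^u}{(m^2e^u-z)^2}.
\end{equation}
For $|z|<m^2$ the kernel decreases, since $d\ln k/du=-(m^2e^u+z)/(m^2e^u-z)<0$. The last integral can therefore only grow when $|a|$ is replaced by $a_0$ and $G$ by $G_0$.

The remaining terms form the vector $\big(Tm^2/(m^2-z),\,T_Lm_3^2/(m_3^2-z)\big)$, whose length is at most $T_0m^2/(m^2-|z|)$. The triangle inequality now gives, for $|z|\le s$,
\begin{equation}
\label{env}
\sqrt{\Phi(z)}\ \le\ \frac{T_0\,m^2}{m^2-|z|}
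+a_0|z|\left[\frac1{m^2-z}-\frac1{m^2e^{G_0/a_0}-z}\right].
\end{equation}
Inserting the right-hand side into Eq.~(\ref{sig}) gives an upper bound $\sigma_{\max}(s,m,a_0)$. It is independent of the other two sneutrino masses and of all phases.

If $T_0$, $D_0$ and $C_0$ tend to zero at fixed $a_0$, so does $\sigma_{\max}$. Thus the signal cannot be hidden exactly from all three muon processes. Because of case 3, however, the amplitude bound improves only as $\sqrt{D_1}$.

\section{Numerical results and discussion}

\subsection{Signal}

We take $a_0=0.05$. For $0.6\le m\le4$ one has $C_1\le0.023$ and $a_0\ln(L_\mu/L_\tau)\le0.021$, so we may use $G_0=0.023$. This is about $350$ times $T_0$. It inherits an uncertainty of about 10\% from the gold overlap integrals \cite{Xiao}.

To show that the bound is nearly attained, consider the following models for $1\le m\le2$, which we call family I:
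\begin{eqnarray}
&&m_2=m,\qquad m_3^2=1.4\,m^2,\qquad m_1=m_{\tilde l_R}=10\,m,\nonumber\\
\label{famI}
&&\lambda_{121}=\lambda_{122}=\sqrt{0.05}\;m_2,\qquad
\lambda_{131}=-\lambda_{132}=\sqrt{0.05}\;m_3 .
\end{eqnarray}
All other independent couplings vanish, and those listed lie between $0.22$ and $0.53$ in modulus. Here $T=T_L=0$ and
\begin{equation}
F_R(z)=\frac{0.02\,m^2z}{(m^2-z)(1.4\,m^2-z)} .
\end{equation}
Eqs.~(\ref{Da}) and (\ref{Ca}) give $|D|=2\times10^{-4}$ and $|C|\le0.0177$. Hence
\begin{equation}
{\rm Br}(\mu\to e\gamma)=9\times10^{-16},\qquad {\rm CR(Au)}\le5.4\times10^{-13}.
\end{equation}

With the tree amplitude cancelled, $\mu\to3e$ must be checked at one loop. Short-distance corrections to the operator present at tree level only shift the ratio $c_3/c_2$ at which $T$ vanishes. The operator $(\bar e_R\gamma^\alpha e_R)(\bar e_R\gamma_\alpha\mu_R)$ is new, and receives photon-penguin and box contributions. The $Z$ penguin is suppressed by lepton masses \cite{GLT}.

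A box with two massless leptons and sleptons $j,j'$ carries a factor $I_{jj'}/(64\pi^2)$, where $I_{jj'}=\ln(m_j^2/m_{j'}^2)/(m_j^2-m_{j'}^2)$. Summing over the two isospin components, the coefficient of the new operator is
\begin{equation}
B=-\frac1{32\pi^2}\sum_{j,j'=2,3}|\lambda_{1j'1}|^2\,c_j\left(I_{jj'}+\frac1{m_1^2}\right).
\end{equation}
Write $m_j^2I_{jj'}=g(\ln(m_j^2/m_{j'}^2))$, with $g(u)=u/2+(u/2)\coth(u/2)$. Since $|g(\pm\ell)-g(0)|\le\ell/2+\ell^2/12$, we have at $T=0$
\begin{equation}
\label{box}
|B|\le\frac{|\lambda_{121}|^2+|\lambda_{131}|^2}{32\pi^2}
\left[\left(\frac12+\frac\ell{12}\right)G+|D|\right].
\end{equation}

In the photon penguin, the $q^2$ dependence of the electron loops cancels at $T=0$. By Eq.~(\ref{muf}), $\ln\mu_\mu^2$ changes by at most $0.41$ over $-m_\mu^2\le q^2\le m_\mu^2$, while the $\tau$ loop is practically constant. So $|A_1|\le\bar A$ throughout the decay region, where $48\pi^2\bar A=|C|+|D|/4+0.41|c_2|/m_1^2$. Apart from the dipole,
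\begin{equation}
\label{3eloop}
{\rm Br}(\mu\to3e)\le\frac{2\left(|B|+e^2\bar A\right)^2+e^4\bar A^2}{8G_F^2}.
\end{equation}
The dipole alone gives $0.006\,{\rm Br}(\mu\to e\gamma)$ \cite{GLT}, and we include it by adding the square roots of the two rates. In family I the worst case is $m=2$, where $|B|\le1.4\times10^{-5}$ and $e^2\bar A\le3.5\times10^{-6}$. This gives ${\rm Br}(\mu\to3e)<6\times10^{-13}$, so all three muon limits are satisfied.

The other indirect constraints are weaker. Tree-level $\tau\to3l$ decays need $\tilde\nu_1$ exchange and have branching ratios of order $10^{-11}$. Muonium conversion is absent at tree level because $\lambda_{231}=0$. Bhabha scattering probes $\sum_j|\lambda_{1j1}|^2/m_j^2=0.10$, whereas the LEP limit given in Ref.~\cite{LS} is $0.28$, and the limit from muon pairs is looser. The universality bounds \cite{Barbier} are met because the right-handed sleptons are heavy.

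ATLAS excludes sleptons up to $1.2$~TeV in a simplified R-violating model with three degenerate generations \cite{ATLAS}. We have not recast this search, and we keep $m=1$~TeV only for comparison with Ref.~\cite{Sun}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\sqrt s$ [TeV] & $m$ [TeV] & degenerate limit [fb] & family I [fb] & $\sigma_{\max}$ [fb]\\
\hline\hline
0.5 & 1.0 & $8.5\times10^{-6}$ & $3.4\times10^{-2}$ & $5.5\times10^{-2}$\\
0.5 & 1.5 & $6.5\times10^{-6}$ & $4.0\times10^{-3}$ & $7.0\times10^{-3}$\\
0.5 & 2.0 & $6.1\times10^{-6}$ & $1.1\times10^{-3}$ & $2.0\times10^{-3}$\\
\hline
1.0 & 1.5 & $5.8\times10^{-5}$ & $1.1$ & $1.7$\\
1.0 & 2.0 & $3.4\times10^{-5}$ & $0.14$ & $0.22$\\
\hline
\end{tabular}
\caption{\footnotesize Cross sections $\sigma_{e\mu}$. The third column is the largest value that $\mu\to3e$ allows for one sneutrino or a degenerate pair. The last column follows from Eq.~(\ref{env}) with $a_0=0.05$~TeV$^{-2}$ and $G_0=0.023$~TeV$^{-2}$.}
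\label{tsig}
\end{table}

Table~\ref{tsig} collects the cross sections. The true maximum allowed by muon data lies between the last two columns, and is thus fixed within a factor of two. It exceeds the single-mediator limit by two to four orders of magnitude. With $8$~ab$^{-1}$ at $1$~TeV \cite{AM}, the single-mediator limit allows less than one event. Family I instead gives about $9000$ events for $m=1.5$~TeV and $1100$ for $m=2$~TeV.

Family I requires a cancellation at the level $T_0/a_0\sim10^{-3}$, for which we offer no symmetry reason. It also predicts a conversion rate that Mu2e and COMET would easily see. A null result there would still not close the collider channel, because in case 3 the conversion amplitude can vanish. For $T=0$ this happens at
\begin{equation}
w=\frac{\ell}{\Delta-(r-1)L_\tau(m_1)} .
\end{equation}

As an example, take point II:
\begin{eqnarray}
&&m_2=1.5,\qquad m_3^2=1.2\,m_2^2,\qquad m_1\simeq5.5,\qquad m_{\tilde l_R}=15,\nonumber\\
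&&\frac{\lambda_{121}}{m_2}=\frac{\lambda_{131}}{m_3}=\sqrt{0.002},\qquad
\frac{\lambda_{122}}{m_2}=-\frac{\lambda_{132}}{m_3}=\sqrt{0.05}.
\end{eqnarray}
The value of $m_1$ is chosen so that $C=0$ in aluminium, where $\kappa=0.90$. Then $w=0.075$ and $|D|=1.5\times10^{-4}$, while $|B|\le3.5\times10^{-8}$ and $e^2\bar A\le7\times10^{-8}$. It follows that
\begin{equation}
{\rm Br}(\mu\to e\gamma)=5\times10^{-16},\qquad {\rm Br}(\mu\to3e)<5\times10^{-17}.
\end{equation}
These rates lie below the final sensitivities of MEG~II and Mu3e, which are $6\times10^{-14}$ and $10^{-16}$ \cite{Xiao}. The largest three-lepton $\tau$ rate, ${\rm Br}(\tau\to3\mu)\simeq7\times10^{-10}$, is well below its present limit.

Nevertheless $\sigma_{e\mu}=0.018$~fb at $1$~TeV, or $140$ events in $8$~ab$^{-1}$. This point needs $c_3/c_2$ tuned to about $10^{-5}$ and $m_1$ to a few percent. It shows that the planned muon searches cannot by themselves exclude the signal.

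\subsection{SM background and event selection}

At $500$~GeV the selection of Ref.~\cite{Sun} keeps 84\% of the signal. It reduces the $WW$ and $\tau\tau$ backgrounds from $162.5$ and $28.1$~fb to a total of $0.33$~fb, which is still too large for the $500$~GeV entries of Table~\ref{tsig}.

We keep its angular cuts and tighten its energy cut. Endpoint cuts have been used for $\tau$ final states \cite{MT,AM}, and here one can be applied to both leptons. With $x_l=2E_l/\sqrt s$, we require
\begin{equation}
\label{cut}
x_e\ge1-\delta,\qquad x_\mu\ge1-\delta,\qquad\delta=0.015 .
\end{equation}
This cut acts on the backgrounds as follows.
\begin{enumerate}
\item Suppose that one lepton comes from an on-shell $W$. The system recoiling against the other lepton $l$ contains this $W$, so $s(1-x_l)\ge m_W^2$, or $x_l\le0.974$. Radiated photons belong to the recoil system and do not alter the inequality. All on-shell $WW$, single-$W$ and $t\bar t$ events thus fail the cut. The threshold lies about two standard deviations above this endpoint for the tracker resolution of 0.5\% used in Ref.~\cite{AM}.

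\item The lepton from a fast $\tau$ of either helicity has the spectrum $\frac13[5-9x^2+4x^3\pm(1-9x^2+8x^3)]$ \cite{AM}. The two functions equal $2(1-x)^2(1+2x)$ and $\frac43(1-x^3)$, and both are at most $4(1-x)$. Each lepton therefore passes with probability at most $2\delta^2$. Before smearing, the remaining background is at most $4\delta^4\times28.1~{\rm fb}<6\times10^{-6}$~fb.

\item For off-shell $W$ pairs, the recoil inequality forces both virtualities below $s\delta=0.58\,m_W^2$. Each $W$ then has a Breit--Wigner weight
\[
\frac{\Gamma_W}{\pi m_W}\int_0^{0.58}\frac{y\,dy}{(1-y)^2}=4.3\times10^{-3},
\]
and each lepton passes with probability up to about $3\delta$. This gives about $6\times10^{-6}$~fb. Unlike the first two results it is only an estimate, and it omits the other non-resonant diagrams.
\end{enumerate}

Together these contributions amount to about $0.01$ event in $960$~fb$^{-1}$. Like Ref.~\cite{Sun}, we neglect particle misidentification, which needs a detector study. Without background, the 95\% CL sensitivity is $\sigma_{95}=3.0/(\epsilon L)$ for efficiency $\epsilon$ and luminosity $L$. One expected and observed background event would change $3.0$ to $4.1$, and lower the mass reach by about 8\%.

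At Born level the signal always passes Eq.~(\ref{cut}), so $\epsilon=0.84$. Initial-state radiation multiplies this by about $(1+3\beta/4)\,\delta^\beta=0.65$, where $\beta=(2\alpha/\pi)[\ln(s/m_e^2)-1]$. To allow also for beamstrahlung and final-state radiation, Table~\ref{treach} includes the illustrative value $\epsilon=0.3$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$L$ [fb$^{-1}$] & $\epsilon$ & $\sigma_{95}$ [fb] & couplings of Ref.~\cite{Sun} & family I\\
\hline\hline
960 & 0.84 & $3.7\times10^{-3}$ & 2.1 TeV & 1.5 TeV\\
960 & 0.30 & $1.0\times10^{-2}$ & 1.7 TeV & 1.2 TeV\\
\hline
4000 & 0.84 & $8.9\times10^{-4}$ & 3.0 TeV & all $m\le2$ TeV\\
4000 & 0.30 & $2.5\times10^{-3}$ & 2.4 TeV & 1.7 TeV\\
\hline
\end{tabular}
\caption{\footnotesize Cross-section sensitivity and 95\% CL reach in $m$ at $\sqrt s=500$~GeV, assuming negligible residual background.}
\label{treach}
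\end{table}

The first entry, $2.1$~TeV, should be compared with the $1.1$~TeV of Ref.~\cite{Sun}. That figure becomes $1.3$~TeV if their background is used with a one-sided $1.64\sigma$ criterion. This column only measures the gain from the selection, since Eq.~(\ref{3e}) already excludes those couplings up to $10.7$~TeV. The last column is a reach into parameter space which present muon data allow.

\section{Summary}

We have bounded $e^+e^-\to e^\mp\mu^\pm$ in the R-violating MSSM without assuming degenerate sneutrinos. The bound, Eqs.~(\ref{G0}) and (\ref{env}), holds at leading order below the sneutrino poles, for flavor-diagonal slepton masses and $\lambda_{231}\lambda_{232}=0$. With present data it is set mainly by $\mu$--$e$ conversion.

For $|\lambda\lambda|/m_{\tilde\nu}^2\le0.05$~TeV$^{-2}$ and a lighter sneutrino of $1$--$2$~TeV, explicit models reach the bound within a factor of two. Their cross sections are two to four orders of magnitude above the limit usually inferred from $\mu\to3e$. These models are tuned, but they show that muon data do not close the $e\mu$ channel, and point II shows that the planned muon experiments will not close it either.

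A two-lepton endpoint cut removes the on-shell $W$ backgrounds and nearly all of the $\tau\tau$ background. If a full simulation confirms that the remainder is negligible, a $500$~GeV LC with $4$~ab$^{-1}$ can test family I up to about $1.7$~TeV. A $1$~TeV LC would produce more than a thousand signal events even at $m=2$~TeV.

\end{document}
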